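# Asymptotic tests for subspace dimension when the number of variables grows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nordhausen, Oja and Tyler proved a chi-squared limit for the variance of the $p-q$ smallest eigenvalues of a scatter matrix under ellipticity, with $p$, $q$ and the population eigenvalues fixed. We let all of these vary with the sample size $n$. For Tyler's shape matrix, a change of the normalizing constant keeps the chi-squared approximation valid for every elliptical distribution and every $q$, provided that $n-p\gg\sqrt n$ and the signal eigenvalues are separated from the noise. This range of $p$ cannot be enlarged. If in addition $p/n$ stays away from one or $q$ is bounded, the test has the correct asymptotic size uniformly over the null hypothesis, with no separation at all. For fixed $q$ we find the limiting distribution for all $p<n$ and all signal strengths. We also treat an M-estimate with unknown location, and the covariance matrix of normal data with $p$ unrestricted.

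## 1 Introduction

In principal component analysis (PCA), the signal has dimension at most $q$ if the eigenvalues of the population scatter matrix satisfy
$$H_q:\qquad d_1\ge\dots\ge d_q\ge d_{q+1}=\dots=d_p=d .$$
Let $\hat d$ and $T_q$ be the mean and the variance of the $p-q$ smallest eigenvalues of a sample scatter matrix. For elliptical data, Theorem 1 of Nordhausen, Oja and Tyler (2016) states that
$$\frac{n(p-q)T_q}{2d^2\sigma_1}\to_d\chi^2_{(p-q-1)(p-q+2)/2},\tag{1}$$
where $\sigma_1$ is an asymptotic variance. The distribution of the data is fixed there, and $d_q>d$. We improve this result in three ways.

(i) We prove a version of (1) in which $p$ and $q$ may grow. For Tyler's shape matrix it needs no moments, and $\sigma_1/n$ is replaced by
$$\frac1{n-q}+\frac2{p(n-p)}.$$

(ii) We show that the resulting distribution-free test keeps its level when the gap $d_q-d$ is small or zero. Here $p$ and $q$ may both be proportional to $n$.

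(iii) For fixed $q$ and $p\to\infty$ we obtain the limit for every configuration of eigenvalues, up to $p=n-1$. This gives necessary and sufficient conditions for the chi-squared approximation.

The closest earlier work in growing dimension is that of Schott (2006) and Virta (2021). They assume normal data, fixed $q$ and $d_q/d\to\infty$. When $p/n\to\infty$, Virta needs $d_q/d\gg(p/n)^2$ and suggests that an additive correction might cover weaker signals. Theorem 3 below supplies this correction and shows that the exact condition is $(d_q-d)/d\gg\sqrt{p/n}$. For related results with fixed spikes and proportional growth, see Baik and Silverstein (2006) and Wang, Silverstein and Yao (2014). The limit of infinitely strong normal signals was used by Sheena and Takemura (2007) and Schott (2012). For fixed $p$, Bernard and Verdebout (2024a,b) study rank tests and shrinking gaps.

In high dimension the covariance-based sphericity test breaks down for scale mixtures (Li and Yao, 2018), which makes Tyler's (1987) matrix a natural choice. Its first-order behaviour was found by Dümbgen (1998) for $p/n\to0$ and by Zhang, Cheng and Singer (2016) for $p/n\to\gamma\in(0,1)$. In the latter regime a central limit theorem for its linear spectral statistics is also available; see the account in Elmerraji, Spall and Díaz (2026). We claim no novelty for $q=0$ in that regime.

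Section 2 describes the scatter matrices and Section 3 contains the main results, Theorems 1–3. The lemmas are auxiliary. Proofs, with the sources of the techniques used, are in the Appendix.

For a $k\times k$ matrix $M$ with real eigenvalues, write
$$m_1(M)=\operatorname{tr}(M)/k,\qquad m_2(M)=m_1(M^2),\qquad U(M)=m_2(M)/m_1^2(M)-1 .$$
The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$, and $o_F(a)$ denotes a matrix with Frobenius norm $o_P(a)$. The Schur complement is $M_{22.1}=M_{22}-M_{21}M_{11}^{-1}M_{12}$. A random symmetric matrix $M$ is *invariant* if $OMO'\sim M$ for all orthogonal $O$. The law of $G'G$, for an $l\times k$ standard Gaussian matrix $G$, is $W_k(l)$.

## 2 Scatter matrices

Let $x_i=\Sigma^{1/2}z_i+b$, $i=1,\dots,n$, where the $z_i\in\mathbb R^p$ are iid and spherical with no atom at zero, and $\Sigma$ is positive definite with eigenvalues $d_1\ge\dots\ge d_p$. An affine equivariant scatter estimate satisfies $\widehat S\propto\Sigma^{1/2}V\Sigma^{1/2}$, where $V$ is the same estimate computed from the $z_i$. Scalar factors play no role below.

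Tyler's matrix of vectors $y_1,\dots,y_n\in\mathbb R^k$ is the solution of
$$M=\frac kn\sum_{i=1}^n\frac{y_iy_i'}{y_i'M^{-1}y_i}.$$
For $n>k$ vectors in general position it exists and is unique up to scale (Tyler, 1987; Kent and Tyler, 1988). It does not change when the vectors are individually rescaled.

Put $m=n-p$ and $c=p/n$. We consider four cases, each with a number $\nu$ of degrees of freedom and an excess variance $v$.

**S1 (any scatter matrix, fixed $p$).** As in Nordhausen et al. (2016), $\sqrt n\operatorname{vec}(V-I)$ has a centred normal limit with covariance matrix $\sigma_1(I+K_{p,p})+\sigma_2\operatorname{vec}(I)\operatorname{vec}(I)'$, where $\sigma_1>0$ and $K_{p,p}$ is the commutation matrix. Set $\nu=n$ and $v=(\sigma_1-1)/n$.

**S2 (covariance matrix, normal data).** The dimension $p$ is arbitrary. Set $\nu=n-1$ and $v=0$.

**S3 (Tyler's matrix, any elliptical distribution).** Here $p<n$ and $\widehat S$ is Tyler's matrix of the $x_i-b$. Set $\nu=n$ and $v=2/(pm)$. If $b$ is unknown, this case applies to the differences $x_{2i}-x_{2i-1}$ of continuous data, with $n$ the number of differences.

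**S4 (Cauchy M-estimate, unknown location).** Here $\widehat S$ is the Schur complement, with respect to the first coordinate, of Tyler's matrix of the vectors $(1,x_i')'$; see Kent and Tyler (1991). We assume $p\to\infty$, $\limsup p/n<1$ and $z_i=\rho_ig_i$. The $g_i$ are standard normal, and the $\rho_i>0$ are independent of them and have a fixed law with $\mathbb E\rho_i^{-2}<\infty$. All multivariate $t$ distributions are included. Set $\nu=n-1$ and $v=2/(pm)$.

Define $\omega\ge1$ by
$$\omega^2=1+\frac{2n(m+2)}{m^3}\ \text{ in S3},\qquad \omega=1\ \text{ otherwise}.$$

**Lemma 1.** *In S3 and S4, $V$ has, up to a scalar factor, the law of $W^{1/2}BW^{1/2}$. Here $W\sim W_p(\nu)$, and $B=I+E$ is invariant and independent of $W$, with $\operatorname{tr}E=0$. Let $p\to\infty$.*

*(i) If $m/\sqrt n\to\infty$, then*
$$\operatorname{tr}E^2=p^2v+o_P(c),\qquad \operatorname{tr}E^3=o_P(c),\qquad \operatorname{tr}E^4=o_P(c^2).\tag{2}$$

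*(ii) If $c\to1$ in S3, then*
$$\operatorname{tr}E^2=p^2v+2(\omega^2-1)^{1/2}Z_n+o_P(\omega),\qquad Z_n\to_dN(0,1).$$
*Moreover $\|E\|=O_P(\log n)$, and $\|E\|=o_P(1)$ if $m\ge n^{1/3}$.*

## 3 Testing for subspace dimension in PCA

### 3.1 The model, null hypothesis and test statistic

We test $H_q$, where $0\le q\le p-2$. Since $d_q=d$ is allowed, the true signal dimension may be smaller than $q$. The parameters $p$, $q$ and $\Sigma$ may depend on $n$. Write
$$r=p-q,\qquad N=\nu-q,\qquad f=\tfrac12(r-1)(r+2),\qquad U_q=T_q/\hat d^{\,2}.$$
The test statistic is
$$Q_q=\frac{rU_q}{2(1/N+v)}.$$
In S1 it is asymptotically equivalent to the statistic in (1). We use the range condition
$$\frac{n-q}{\sqrt n}\to\infty\ \text{ in S2},\qquad \frac{n-p}{\sqrt n}\to\infty\ \text{ in S3}.\tag{R}$$
It imposes nothing in S1 and S4.

### 3.2 Asymptotic tests for dimension

**Theorem 1.** *In any of S1–S4, assume $H_q$ and (R). If $q\ge1$, assume also*
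$$\frac{d_q-d}{d}\cdot\frac{n-q}{\sqrt{nq(p-q)}}\to\infty.\tag{3}$$
*Then $\sup_x|\mathbb P(Q_q\le x)-\mathbb P(\chi^2_f\le x)|\to0$.*

Case S1 with fixed $\Sigma$ gives (1). The next theorem shows that no gap is needed to control the level. Let $\chi^2_{f,1-\alpha}$ be the $(1-\alpha)$-quantile of $\chi^2_f$.

**Theorem 2.** *Consider S1, S3 or S4. In S3, assume either that $\limsup p/n<1$, or that $q$ is bounded and (R) holds. Then, for $0<\alpha<1$,*
$$\sup_{\Sigma\in H_q}\mathbb P(Q_q>\chi^2_{f,1-\alpha})\to\alpha .$$

In S3 the law of $Q_q$ does not depend on the radial distribution, so the convergence is uniform over all elliptical distributions. If $\hat q$ is the first $k$ for which $H_k$ is accepted, Theorem 2 gives $\mathbb P(\hat q>q)\le\alpha+o(1)$ uniformly over $H_q$.

For fixed $q$, the effect of weak signals can be computed. Put
$$\theta_i=\sqrt{\frac np}\,\frac{d_i-d}{d},\qquad
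\psi(\theta)=\begin{cases}2-\theta^2,&\theta\le1,\\ \theta^{-2},&\theta\ge1,\end{cases}\qquad
\Psi=\sum_{i=1}^q\psi(\theta_i).$$

**Theorem 3.** *In S2, S3 or S4, let $q$ be fixed and $p\to\infty$. Neither (R) nor (3) is assumed. Under any sequence $\Sigma\in H_q$,*
$$\frac{NU_q-r-1-Nrv+\Psi}{2\omega}\to_dN(0,1).$$

**Corollary 1.** *In the setting of Theorem 3, the conclusion of Theorem 1 holds if and only if (R) holds and, when $q\ge1$, $\theta_q\to\infty$.*

### 3.3 An example

Consider Tyler's matrix with fixed $q$, $p\to\infty$, $p/n\to\gamma\in[0,1)$ and $\theta_q\to\infty$. The statistic in (1), with $\hat d$ in place of $d$ and $\sigma_1=1+2/p$, equals
$$Q_q\{1+q/n+2/m+o(1/p)\}.$$
By Theorem 1, its rejection probability at nominal level $\alpha$ tends to
$$1-\Phi\Big(\Phi^{-1}(1-\alpha)-\frac{\gamma}{1-\gamma}-\frac{q\gamma}2\Big),$$
where $\Phi$ is the standard normal distribution function. This equals $\alpha$ only if $\gamma=0$. For $q=3$, $\gamma=1/2$ and $\alpha=0.05$ it is about $0.54$, whereas the limit for $Q_q$ is $0.05$.

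## 4 Final remarks

The test based on $Q_q$ and Tyler's matrix needs no moment assumption and no estimate of a kurtosis parameter. One chi-squared calibration serves from fixed $p$ up to $n-p\gg\sqrt n$. Beyond that range, Theorem 3 gives a normal calibration for fixed $q$.

Some cases remain open. Theorem 2 is not proved when $q\to\infty$ and $p/n\to1$ simultaneously. Condition (3) is shown to be necessary only for fixed $q$ and $p\to\infty$. In growing dimension we have not treated general M-estimates, Tyler's matrix centred at a spatial median, or subspherical distributions that are not elliptical.

## 5 Appendix

We take $d=1$. We pass freely to subsequences along which each integer parameter is constant or tends to infinity and each ratio has a limit. Inequalities between random quantities are understood to hold with probability tending to one.

### 5.1 Tools

**(T1)** For $k\le l$, the singular values of an $l\times k$ standard Gaussian matrix lie in $\sqrt l\pm(\sqrt k+x)$ with probability at least $1-2e^{-x^2/2}$ (Davidson and Szarek, 2001).

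**(T2)** Let $J=N\,U(W_r(N))$ and $N\to\infty$. For fixed $r$, $rJ/2\to_d\chi^2_f$. If $r\to\infty$, then $J-r\to_dN(1,4)$ whatever the limit of $r/N$ (Ledoit and Wolf, 2002; Birke and Dette, 2005).

**(T3)** Under Haar measure on $SO(k)$, $\operatorname{Var}F\le(K/k)\mathbb E\|\nabla F\|^2$, and an $L$-Lipschitz function is sub-Gaussian with variance proxy $KL^2/k$. Here $K$ is universal (Meckes, 2019, Chapter 5). We apply this to invariant matrices conditionally on their eigenvalues. A traceless invariant $Y$ is then centred and isotropic in the space of traceless symmetric matrices. Diagonalizing a fixed traceless symmetric $A$ therefore gives
$$\mathbb E\operatorname{tr}(AYAY)=O(\|A\|_F^2\|Y\|_F^2/k^2).\tag{4}$$

Finally, let $\Lambda$ and $C$ be $s\times s$, $\Delta_j=\operatorname{tr}\Lambda^j-\operatorname{tr}C^j$ and $a=m_2(C)/m_1(C)$. Direct expansion gives
$$s\,m_1^2(\Lambda)\{U(\Lambda)-U(C)\}=\Delta_2-2a\Delta_1-\{1+U(C)\}\Delta_1^2/s.\tag{5}$$
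If $\Lambda=C+\Delta$, then $\Delta_2-2a\Delta_1=2\operatorname{tr}\{(C-aI)\Delta\}+\operatorname{tr}\Delta^2$.

### 5.2 Proofs for Section 2

For a vector $\xi$, write $[\xi]$ for the corresponding diagonal matrix. Functions of vectors act entrywise, $\circ$ is the entrywise product, and $\Pi=I-\mathbf 1\mathbf 1'/n$.

**Proof of Lemma 1.** Let $G$ be an $n\times p$ standard Gaussian matrix with rows $g_i'$. In S3 we may take $z_i=g_i$. In the polar decomposition $G=FW^{1/2}$, the frame $F$ is uniform and independent of $W\sim W_p(n)$. Equivariance gives the factorization, with $B$ the estimate computed from $F$ and scaled to have trace $p$.

In S4, condition on the $\rho_i$ and let $a$ be the unit vector proportional to $(1/\rho_i)$. Replacing $G$ by $(I-aa')G$ only translates the data. The polar decomposition of this matrix gives the factorization with $W\sim W_p(n-1)$ and $B$ computed from $[\rho]F$.

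If $\limsup c<1$, then $p^2v=O(c)$, so (2) follows from
$$\operatorname{tr}E^2=p^2v+o_P(c),\qquad \|E\|=o_P(\sqrt c).\tag{6}$$
Steps 1–4 prove (6), and Step 5 treats $c\to1$.

*Step 1: the weights.* We use the convex program for Tyler's weights employed by Zhang et al. (2016). Let $P=FF'$ project on the column space of the matrix with rows $y_i'\in\mathbb R^k$, and let $P_\eta$ project on the column space of $[e^{\eta/2}]F$. Then $\sum e^{\eta_i}y_iy_i'$ is Tyler's matrix if $P_\eta$ has constant diagonal.

Let $c_0=k/n$ stay away from one. Put
$$\eta^0_i=\frac{c_0-P_{ii}}{c_0(1-c_0)},\qquad \mathcal L=[(P_{ii})_i]-P\circ P.$$
We claim that if
$$\Big\|\frac{\mathcal L}{c_0(1-c_0)}-\Pi\Big\|\to0,\qquad\|\eta^0\|=O(1),\qquad\|\eta^0\|_\infty\to0,\tag{7}$$
then there is a solution $\eta\perp\mathbf 1$ with $\|\eta-\eta^0\|\to0$.

The function $\log\det(F'[e^\eta]F)-c_0\mathbf 1'\eta$ has gradient $((P_\eta)_{ii}-c_0)_i$. If $F_\perp$ is a complementary frame, its Hessian form is
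$$\|P_\eta[\xi](I-P_\eta)\|_F^2=\big\|(F'[e^\eta]F)^{-1/2}F'[\xi]F_\perp(F_\perp'[e^{-\eta}]F_\perp)^{-1/2}\big\|_F^2 .$$
This lies within factors $e^{\pm2\|\eta\|_\infty}$ of $\xi'\mathcal L\xi$. By (7), the gradient at $\eta^0$ therefore has norm $o(c_0)$. On the unit ball about $\eta^0$ in $\mathbf 1^\perp$, the Hessian is at least a constant times $c_0$. Hence there is a critical point within $o(1)$ of $\eta^0$.

*Step 2: a norm bound.* Let $\chi$ be a symmetric, jointly exchangeable $n\times n$ matrix with zero diagonal and bounded sixth moments. Suppose that $\chi_{12},\chi_{23},\chi_{34},\chi_{41}$ converge jointly to independent centred variables. Then
$$\mathbb E\operatorname{tr}\chi^4=n^4\,\mathbb E\chi_{12}\chi_{23}\chi_{34}\chi_{41}+O(n^3)=o(n^4),$$
so $\|\chi\|=o_P(n)$.

*Step 3: $c\to\gamma\in(0,1)$.* Let $P$ project on the columns of $G$. A $4\times4$ principal submatrix of $P$ has the law of $(W_a+W_b)^{-1/2}W_a(W_a+W_b)^{-1/2}$, with independent $W_a\sim W_4(p)$ and $W_b\sim W_4(m)$. The corresponding entries of $\sqrt n(P-cI)$ thus have bounded moments and converge to centred normal variables, independent apart from symmetry. Their limiting variances are $\gamma(1-\gamma)$ off the diagonal and $2\gamma(1-\gamma)$ on it.

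Moment bounds, exchangeability and Step 2, applied to $nP_{ij}^2-\gamma(1-\gamma)$, give
$$\max_i|P_{ii}-c|\to_P0,\qquad\sum_i(P_{ii}-c)^2\to_P2\gamma(1-\gamma),$$
$$\|P\circ P-\gamma^2I-\gamma(1-\gamma)\mathbf 1\mathbf 1'/n\|\to_P0.\tag{8}$$
So (7) holds, and $F'[e^\eta]F=I+F'[\eta^0]F+o_F(1)$. The middle term has trace $-c(1-c)\|\eta^0\|^2=O_P(1)$. Thus, in S3, $E=F'[\eta^0]F+o_F(1)$. It follows that $\|E\|\to_P0$ and
$$\operatorname{tr}E^2=\eta^{0\prime}(P\circ P)\eta^0+o_P(1)\to_P2\gamma/(1-\gamma),$$
which is (6).

In S4 the relevant frame is $(a,F)$. Its projection is $P+ww'$, where $w$ is the unit vector proportional to $(I-P)a$. The component of $w$ orthogonal to $a$ has uniform direction, and $\|a\|_\infty\to_P0$ because $\mathbb E\rho_i^{-2}<\infty$. Hence $\|w\|_\infty\to_P0$. Adding $ww'$ changes the diagonal of $P$ by at most $\|w\|_\infty$ in Euclidean norm, and $P\circ P$ by at most $3\|w\|_\infty^2$ in operator norm. The three limits in (8) persist, so (6) holds for the augmented matrix. Taking the Schur complement deletes one row and column and subtracts a rank-one term of norm $o_P(1)$. This preserves (6).

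*Step 4: $c\to0$.* Let $u_i=g_i/\|g_i\|$, $S=c\sum u_iu_i'$ and
$$D=S-G'G/n=n^{-1}\sum(p-\|g_i\|^2)u_iu_i'.$$
The coefficients $p-\|g_i\|^2$ are iid, centred, of variance $2p$ and independent of the $u_i$. Expanding the traces gives
$$\operatorname{tr}D=O_P(\sqrt c),\qquad\operatorname{tr}D^2=2c+o_P(c),\qquad\mathbb E\operatorname{tr}D^4=O(p^2/n^3+p/n^2)=o(c^2).$$
In particular $\|S-I\|=O_P(\sqrt c)$, by (T1). It suffices to prove
$$V\propto S+o_F(\sqrt c).\tag{9}$$
Indeed, $W/n=G'G/n+o_F(\sqrt c)$ and $\|W/n-I\|\to_P0$ in both cases. So (9) gives $E=D+o_F(\sqrt c)$, and hence (6).

Apply Step 2 to $\chi_{ij}=p(u_i'u_j)^2-1$, $i\ne j$. Uniformly in $\xi$,
$$\Big\|\sum\xi_iu_iu_i'\Big\|_F^2\le\|\xi\|^2+\frac{\xi'\chi\xi+(\mathbf 1'\xi)^2}p\le o_P(1/c)\|\xi\|^2+\frac{(\mathbf 1'\xi)^2}p.\tag{10}$$
In S3, use Step 1 with $y_i=u_i$, so that $P_{ij}=c\,u_i'S^{-1}u_j$. The first and third conditions in (7) follow from (10), $\mathcal L\mathbf 1=0$ and $\|S-I\|\to_P0$.

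For the second condition, let $S_i=S-cu_iu_i'$ and $k_i=u_i'S_i^{-1}u_i$. Write $S_i^{-1}=2I-S_i+M_i$. The event $\|S_i-I\|\le K\sqrt c$ does not involve $u_i$, and for large $K$ these events hold simultaneously with probability close to one. On this event $\|M_i\|=O(c)$, so $u_i'M_iu_i$ has conditional variance $O(c^2/p)$. Also $m_1(S_i^{-1})=m_1(S^{-1})+O(1/n)$. Therefore
$$k_i=m_1(S^{-1})-n^{-1/2}\zeta_i+\epsilon_i,\qquad \zeta_i=n^{-1/2}\sum_j\chi_{ij},\qquad\sum\epsilon_i^2\to_P0 .$$

The $\zeta_i$ are exchangeable with bounded moments. By the central limit theorem given $u_1,u_2$, the pair $(\zeta_1,\zeta_2)$ converges to two independent $N(0,2)$ variables. Hence $\|\Pi k\|^2\to_P2$. The numbers $P_{ii}/c=k_i/(1+ck_i)$ have mean one, and $x/(1+cx)$ has derivative $1+o_P(1)$ on the range of the $k_i$. So $\|\eta^0\|^2\to_P2$, and Step 1 gives
$$\|\eta\|^2\to_P2,\qquad\|\eta\|_\infty\to_P0.\tag{11}$$
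Scale the weights $e^{\eta_i}$ to have mean one and apply (10) to their deviations from one. This proves (9) in S3.

In S4, put $t_i=p/\|z_i\|^2$ and $b_i=\lambda t_i/(1+\lambda t_i)$, with $\lambda$ chosen so that $\sum b_i=1/c_0$, where $c_0=(p+1)/n$. The $t_i$ are uniformly integrable and have a positive limit in law. Thus $\lambda=O_P(1/p)$ and
$$\sum b_i^2\le\lambda\sum t_i\min(1,\lambda t_i)=o_P(1/c).$$
After rescaling the first coordinate and then each vector, the augmented data are $y_i=(\sqrt{b_i},\sqrt{1-b_i}\,u_i')'$. The $b_i$ are independent of the $u_i$, and conditional second moments give
$$c_0\sum b_iu_iu_i'=I/p+o_F(\sqrt c).$$
Hence $S^+=c_0\sum y_iy_i'$ has lower block $S+o_F(\sqrt c)$. Its corner entry is one and its border has norm $O_P(\sqrt c)$.

For unit $\xi\perp\mathbf 1$ we have $\|\sum\xi_iy_iy_i'\|_F^2=o_P(1/c)$ uniformly. The corner contributes at most $\sum b_i^2$, the border contributes at most $2\|\sum b_iu_iu_i'\|$, and (10) bounds the lower block. Also, for fixed symmetric $M$,
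$$\mathbb E\big[\{y_i'My_i-m_1(M)\}^2\mid b_i\big]=O\{\|M\|^2(1/p+b_i^2)\}.$$
Use this with $M=(S^+-c_0y_iy_i')^{-1}-I$, whose norm is $O_P(\sqrt c)$. The leave-one-out argument above gives $\|\eta^0\|=O_P(1)$. So (7) holds, and the augmented Tyler matrix is proportional to $S^++o_F(\sqrt c)$. Its Schur complement gives (9).

*Step 5: $c\to1$ in S3.* Let $G$ now be an $n\times m$ standard Gaussian matrix, with row directions $u_i$ and $y_i=\|g_i\|^2/m$. Let $P_\perp$ project on its columns. We may take $FF'=I-P_\perp$.

Let $\eta\perp\mathbf 1$ be the logarithms of Tyler's weights for $u_1,\dots,u_n$. They are independent of the $y_i$. If $m\to\infty$, they satisfy (11). If $m$ is fixed, then $\|\eta\|_\infty=O_P(n^{-1/2})$ by the root-$n$ consistency of Tyler's matrix (Tyler, 1987), with $\eta=0$ for $m=1$.

Put $w_i=y_ie^{-\eta_i}$. The projection on the columns of $[w^{-1/2}]G$ has constant diagonal. So does the complementary projection, which is the projection on the columns of $[w^{1/2}]F$. Hence
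$$B\propto I+F'[\xi]F,\qquad \xi_i=w_i-1=\delta_i+y_i\epsilon_i,\qquad\delta_i=y_i-1,\quad\epsilon_i=e^{-\eta_i}-1 .$$
Both $\|\epsilon\|$ and $\sum\epsilon_i$ are $O_P(1)$. Let $\varrho$ denote any term that is $O_P(1)$, and $o_P(1)$ if $m\to\infty$. Such terms are $o_P(\omega)$. We have
$$\|F'[\xi]F\|_F^2=\|\xi\|^2-2\sum(P_\perp)_{ii}\xi_i^2+\|P_\perp[\xi]P_\perp\|_F^2 .$$

Conditional moments given the $u_i$ show that $\|\xi\|^2=\|\delta\|^2+\|\epsilon\|^2+O_P(m^{-1/2})=\|\delta\|^2+2+\varrho$. By (T1), $(P_\perp)_{ii}=\{1+o_P(1)\}my_i/n$ uniformly, so $\sum(P_\perp)_{ii}\xi_i^2=2+\varrho$.

The last term is at most $4\|(m/n)\sum y_i\xi_iu_iu_i'\|_F^2$. Given the $u_i$, the variables $y_i\xi_i$ are independent, with means $2/m+(1+2/m)\epsilon_i$ and variances $O_P(1/m)$. Moreover $\|\sum u_iu_i'\|=O_P(n/m)$ and $\|\sum\epsilon_iu_iu_i'\|_F^2\le\|\sum u_iu_i'\|\,\|\epsilon\|^2$. The last term is thus $O_P(1/m+m/n)$. Altogether,
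$$\|F'[\xi]F\|_F^2=\|\delta\|^2-2+\varrho,\qquad \beta:=m_1(F'[\xi]F)=n^{-1}\sum\delta_i+O_P(\sqrt m/n).$$
Since $E=(F'[\xi]F-\beta I)/(1+\beta)$, we obtain
$$\operatorname{tr}E^2=\frac{2p}m+\sum_i\Big(\delta_i^2-\frac2m-\frac{4\delta_i}m\Big)+\varrho .$$
The summands are iid and centred with variance $8(m+2)/m^3$, and Lyapunov's theorem applies. The bounds on $\|E\|=O_P(\|\xi\|_\infty)$ follow from chi-squared tail bounds. This proves (ii).

If $m/\sqrt n\to\infty$, then $\omega\to1$, which gives the first part of (2). Next, $\operatorname{tr}(F'[\xi]F)^4\le\sum\xi_i^4=O_P(n/m^2)+o_P(1)$. Finally,
$$\operatorname{tr}(F'[\xi]F)^3=\sum\xi_i^3+O(\|\xi\|_\infty\|P_\perp[\xi]\|_F^2)=\sum\delta_i^3+o_P(1)=o_P(1).$$
Since $\beta n/m\to_P0$, the centring does not affect these estimates. This proves (i). ∎

### 5.3 Proofs for Section 3: Theorem 1

Let $G$ be a $\nu\times p$ standard Gaussian matrix and $\Sigma=\operatorname{diag}(D_1,I_r)$. Let $\ell_1\ge\dots\ge\ell_p$ be the eigenvalues of $\Sigma^{1/2}G'G\Sigma^{1/2}$. Put
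$$s=\min(r,N),\qquad t=\max(r,N),\qquad\kappa=s/t .$$
A rotation of the rows brings $G\Sigma^{1/2}$ to the form
$$\begin{pmatrix}W_1^{1/2}D_1^{1/2}&G_3\\0&G_4\end{pmatrix},$$
where $W_1\sim W_q(\nu)$ and the standard Gaussian matrices $G_3$ and $G_4$ are independent. The matrix $G_4$ is $N\times r$. Its singular value decomposition shows that the nonzero $\ell_j/t$ are the eigenvalues of
$$\mathcal M=\begin{pmatrix}A+\Gamma\Gamma'&\Gamma C^{1/2}\\C^{1/2}\Gamma'&C\end{pmatrix},\qquad A=W_1^{1/2}D_1W_1^{1/2}/t+\Gamma_0\Gamma_0'.\tag{12}$$
Here $C$ is diagonal, with the eigenvalues of a $W_s(t)/t$ matrix. The matrices $\Gamma$ and $\Gamma_0$ are $q\times s$ and $q\times(r-s)$, with iid $N(0,1/t)$ entries. The matrices $A$, $\Gamma$ and $C$ are independent.

Let $J=N\,U(G_4'G_4)$, and let $\Lambda$ have the $s$ smallest eigenvalues of $\mathcal M$, up to a common factor. Allowing for the $r-s$ zero eigenvalues, the statistic computed from the $\ell_j$ satisfies
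$$NU_q-J=t\{U(\Lambda)-U(C)\}.\tag{13}$$

**Lemma 2.** *Assume $q\ge1$, (3) and $N/\sqrt n\to\infty$. Then the statistic computed from the $\ell_j$ satisfies $NU_q=J+o_P(1)$. If $r\le N$, then also*
$$\max_{j>q}|\ell_j/\hat d-1|=O_P(\sqrt\kappa),\qquad(\ell_q/\ell_{q+1}-1)\sqrt{n/(qr)}\to_P\infty .$$

**Proof.** Let $h=d_q-1$. Then $A\ge(h/t)W_1+A_0$, where $A_0=W_1/t+\Gamma_0\Gamma_0'\sim W_q(t+q)/t$. By (T1),
$$A_0-I\ge-O_P\big(\sqrt{q/(q+t)}\big)I,\qquad\lambda_{\min}(W_1)\ge N^2/(5n).$$
By (3), $hN^2/(nt)\gg(N/t)\sqrt{qr/n}$. The right side is at least of order $\sqrt{q/(q+t)}$, whether $t=N$ or $t=r$. Hence $A-I\ge hW_1/(2t)$. Since $\mathbb E\operatorname{tr}W_1^{-2}=q(\nu-1)/\{N(N-1)(N-3)\}$ (von Rosen, 1988),
$$\epsilon_n:=\kappa\operatorname{tr}(A-I)^{-2}=O_P\{qrn/(hN)^2\}=o_P(1).$$

Choose $\mu\in(0,1)$ so that $\mu(1+\operatorname{tr}R/t)=1$, where $R=(A-\mu I)^{-1}$. Put $\Xi=\Gamma'R\Gamma-(\operatorname{tr}R/t)I$. Then $\kappa\|R\|^2\le\epsilon_n$. Conditionally on $A$ and $C$, for symmetric $M$,
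$$\mathbb E\|R\Gamma\|_F^2\le\epsilon_n,\qquad\mathbb E\|\Xi\|_F^2\le2\kappa\epsilon_n,\qquad\mathbb E(\operatorname{tr}\Xi M)^2\le\frac{2\epsilon_n\|M\|_F^2}{\kappa t^2}.\tag{14}$$
Also $\|C-I\|=O_P(\sqrt\kappa)$.

We construct an invariant subspace by a fixed-point argument, in the manner of Stewart (1973). On the set $\|X\|_F\le2\|R\Gamma\|_F$, $\|\Lambda-C\|_F\le\sqrt\kappa$, consider the map
$$(X,\Lambda)\mapsto\big(R\Gamma+\mu RX(\Lambda-I),\ (I+\Theta)^{-1}C\big),\qquad\Theta=\mu\Xi+\mu^2\Gamma'RX(\Lambda-I).$$
Uniformly on this set,
$$\|R\|\,\|\Lambda-I\|=o_P(1),\qquad\|\Theta-\mu\Xi\|_1=o_P(\sqrt\kappa),\qquad\|\Theta\|_F=o_P(\sqrt\kappa).$$
So the set is mapped into itself, and Brouwer's theorem gives a fixed point. It satisfies $AX=\Gamma+\mu X\Lambda$ and $\mu(I+\Gamma'X)\Lambda=C$. Consequently
$$Y=\begin{pmatrix}-X\\C^{-1/2}(I+\Gamma'X)\end{pmatrix}\quad\text{satisfies}\quad\mathcal MY=Y\mu\Lambda,\qquad(\Gamma',C^{1/2})Y=I .$$
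Thus the eigenvalues of $\mu\Lambda$ are $s$ eigenvalues of $\mathcal M$. They are at most $1+O_P(\sqrt\kappa)$, while the $q$ largest eigenvalues of $\mathcal M$ are at least $\lambda_{\min}(A)\ge1+\sqrt{\kappa/\epsilon_n}$. They are therefore the $s$ smallest. Together with $\lambda_{\min}(A)-1\ge hN^2/(10nt)$, this proves the last two assertions.

Now $\Delta=\Lambda-C$ satisfies $\|\Delta\|_F=o_P(\sqrt\kappa)$ and $\|\Delta+\mu\Xi C\|_1=o_P(\sqrt\kappa)$. With $a$ as in (5), $\|C-aI\|=O_P(\sqrt\kappa)$. The last bound in (14), with $M=C(C-aI)$, then gives $\operatorname{tr}\{(C-aI)\Delta\}=o_P(\kappa)$. So the right side of (5) is $o_P(\kappa)$, and (13) completes the proof. ∎

**Lemma 3.** *Let $r\le N$ and $N\to\infty$. Let $C$ be an $r\times r$ positive semidefinite matrix with $m_1(C)=1$ and $\|C-I\|=O_P(\sqrt{r/N})$. Let $Y$ be invariant and independent of $C$, with $\operatorname{tr}Y=0$ and $\|Y\|_F^2=O_P(r)$. Then*
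$$N\,U\{C(I+Y)\}=N\,U(C)+\frac Nr\|Y\|_F^2+O_P\Big\{(1+\|Y\|)\|Y\|_F\frac{\sqrt N}r\Big\}.$$

**Proof.** With $\Delta=C-I$, we have $\operatorname{tr}\{C(I+Y)\}=r+\operatorname{tr}(\Delta Y)$ and
$$\operatorname{tr}\{C(I+Y)\}^2=\operatorname{tr}C^2+\|Y\|_F^2+2\operatorname{tr}\{(C^2-I)Y\}+2\operatorname{tr}(\Delta Y^2)+\operatorname{tr}(\Delta Y\Delta Y).$$
By (T3), $\operatorname{tr}(\Delta Y)=O_P(\|Y\|_F/\sqrt N)$, and the last three traces have conditional standard deviations $O_P\{(1+\|Y\|)\|Y\|_F/\sqrt N\}$. Two of them are centred. By (4), the last has mean $O_P(\|Y\|_F^2/N)$, which is within the same bound. Substitution in the definition of $U$ gives the result. ∎

**Proof of Theorem 1.** Case S2 follows from Lemma 2 and (T2).

*Case S1, and S3 with fixed $p$.* The latter is an instance of the former, since $\sigma_1=1+2/p$ (Tyler, 1987) and $nv\to\sigma_1-1$. Let $V^*\sim W_p(\lfloor n/\sigma_1\rfloor)$, and scale both $V$ and $V^*$ to have trace $p$. Then $\sqrt n(V-I)$ and $\sqrt n(V^*-I)$ have the same limit. They can be coupled so that
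$$(1-\epsilon)V^*\le V\le(1+\epsilon)V^*,\qquad\epsilon=o_P(n^{-1/2}).$$
These inequalities survive congruence by $\Sigma^{1/2}$. Hence, uniformly in $\Sigma$, the two statistics satisfy
$$\sqrt{nU_q}=\sqrt{nU_q^*}+o_P(1).\tag{15}$$
As $1/N+v\sim\sigma_1/n$, the result follows from S2.

*Cases S3 and S4 with $p\to\infty$.* Here $nv\sqrt p=2/\sqrt p+2\sqrt p/m\to0$. We first show that
$$rU(B_{22.1})=r^2v+o_P(r/n),\qquad\|B_{22.1}/m_1(B_{22.1})-I\|=o_P(\sqrt{r/n}).\tag{16}$$
Write $B^{-1}\propto I+E^*$ with $\operatorname{tr}E^*=0$. Expanding the inverse and using $(\operatorname{tr}E^2)^2\le p\operatorname{tr}E^4$ shows that $E^*$ also satisfies (2). We have $B_{22.1}\propto(I+Y)^{-1}$ with $Y=E^*_{22}$.

Condition on the eigenvalues of $E^*$. By (T3) and a net on the unit sphere of $\mathbb R^r$, $\|Y\|=O_P(\|E^*\|\sqrt{r/p})=o_P(\sqrt{r/n})$. Isotropy gives
$$\operatorname{tr}Y=O_P(\sqrt{rv}),\qquad\mathbb E\operatorname{tr}Y^2=\{r^2+O(r)\}\operatorname{tr}E^{*2}/p^2=r^2v+o_P(r/n).$$
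By convexity, $\mathbb E\operatorname{tr}|Y|^j\le(r/p)\operatorname{tr}|E^*|^j$, so $\operatorname{tr}Y^4=o_P(r/n)$. The mean of $\operatorname{tr}Y^3$ is an invariant cubic form in the traceless matrix $E^*$, hence a multiple of $\operatorname{tr}E^{*3}$. The same convexity bound, at $E^*=e_1e_1'-I/p$, shows that the coefficient is $O(r/p)$. This mean is thus $o_P(r/n)$.

By (T3), the variances of $\operatorname{tr}Y^2$ and $\operatorname{tr}Y^3$ are $O(\|E^*\|^2\,\mathbb E\operatorname{tr}Y^2/p)=o_P(r^2/n^2)$. Finally,
$$\operatorname{tr}\{(I+Y)^{-1}-I\}^2=\operatorname{tr}Y^2-2\operatorname{tr}Y^3+O(\operatorname{tr}Y^4),\qquad m_1\{(I+Y)^{-1}\}=1+O_P(\sqrt{v/r}+rv).$$
Since $nr^2v^2\le4n/m^2\to0$, (16) follows.

By Lemma 1 and invariance, $\widehat S$ has, in law and up to scale, the eigenvalues of $S=L^{1/2}BL^{1/2}$. Here $L=\operatorname{diag}(L_1,L_2)$ contains the $\ell_j$, scaled so that $m_1(L_2)=1$, and is independent of $B$. Put $C_B=S_{22.1}=L_2^{1/2}B_{22.1}L_2^{1/2}$. Lemmas 2 and 3 and (16) give
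$$N\,U(C_B)=J+Nrv+o_P(1).$$
They also show that the spectrum of $C_B$ has diameter $O_P(\sqrt\kappa)$.

If $q=0$, then $S=C_B$. Let $q\ge1$, and put $b=\|C_B\|$ and $g=\lambda_{\min}(S_{11})-b$. Since $\|E\|=o_P(\sqrt c)$ and $qr\ge p/2$, Lemma 2 gives $g\sqrt{n/(qr)}\to_P\infty$. For $0\le\lambda\le b$, the Schur complement of $S-\lambda I$ is
$$C_B-\lambda I-\lambda S_{21}S_{11}^{-1}(S_{11}-\lambda I)^{-1}S_{12}.$$
It lies between $C_B-\Theta-\lambda I$ and $C_B-\lambda I$, where $\Theta=(b/g)S_{21}S_{11}^{-1}S_{12}$. Counting negative eigenvalues shows that the $r$ smallest eigenvalues of $S$ lie between the corresponding eigenvalues of $C_B-\Theta$ and $C_B$. Their total deviation from those of $C_B$ is at most
$$\operatorname{tr}\Theta=O_P(\|E_{12}\|_F^2/g)=O_P(qrv/g)=o_P(v\sqrt{qrn})=o_P(\sqrt\kappa).$$
By (5), $NU_q=J+Nrv+o_P(1)$. Since $J=r+O_P(1)$ and $Nv\to0$,
$$\frac{J+Nrv}{1+Nv}=J+o_P(1).\tag{17}$$
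So $2Q_q/r=J+o_P(1)$, and (T2) completes the proof. ∎

### 5.4 Proofs for Section 3: Theorem 2

We replace $B$ by a matrix Brownian motion, under which the large eigenvalues can only compress the small ones. The next lemma controls the starting point of this motion, and the one after it justifies the replacement.

**Lemma 4.** *Under $H_q$, each of the statistics $U_q$ and $\ell_{q+1}/\hat d$, computed from the $\ell_j$, is stochastically at most the same function of the eigenvalues of a $W_r(N)$ matrix.*

**Proof.** By continuity assume $d_q>1$. Let $\Sigma_\tau=I+e^\tau(\Sigma-I)$, $S_\tau=\Sigma_\tau^{1/2}G'G\Sigma_\tau^{1/2}$ and $H=I-\Sigma_\tau^{-1}$. If $o_j$ are the eigenvectors of $S_\tau$, then $\partial_\tau\ell_j=\ell_j\,o_j'Ho_j$.

Given the eigenvalues, the eigenvectors have density proportional to $\exp(\frac12\sum\ell_jo_j'Ho_j)$ with respect to Haar measure. Exchanging two columns shows that $\alpha_j=\mathbb E(o_j'Ho_j\mid\ell)$ is nonincreasing in $j$. For either statistic $\varphi$, the numbers $\ell_j\partial_j\varphi$, $j>q$, sum to zero and are first nonnegative and then nonpositive. Hence $\sum_j\alpha_j\ell_j\partial_j\varphi\ge0$.

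The derivatives are bounded, so $\mathbb Eg\{\varphi(S_\tau)\}$ is nondecreasing in $\tau$ for every smooth increasing $g$. As $\tau\to\infty$, the $r$ smallest eigenvalues converge to those of $(G'G)_{22.1}\sim W_r(N)$. ∎

**Lemma 5.** *Let $p\to\infty$, $p\le\nu$ and $W\sim W_p(\nu)$. Consider two invariant matrices $B=I+E$, independent of $W$, each with $\operatorname{tr}E=0$, $\|E\|=o_P(\sqrt c)$ and $\operatorname{tr}E^2/c\to_P\tau<\infty$. The total variation distance between the two laws of $W^{1/2}BW^{1/2}$ tends to zero.*

**Proof.** We use orthogonally averaged likelihood ratios, as in Onatski, Moreira and Hallin (2013). The matrices $W^{1/2}BW^{1/2}$ and $B^{1/2}WB^{1/2}$ are invariant and have the same eigenvalues. So their common law is that of the Gram matrix of $\nu$ observations that are $N(0,B)$ given $B$.

Put $A=\sqrt{\nu/p}\,E$. After conditioning on events of probability tending to one, we may assume $\|A\|\le\epsilon$ and $|\operatorname{tr}A^2-\tau|\le\epsilon$, with nonrandom $\epsilon\to0$. Let $\mathcal R$ and $\mathcal R^*$ be the likelihood ratios of two such mixtures with respect to standard normal data. A Gaussian integral gives
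$$\mathbb E_0\mathcal R\mathcal R^*=\mathbb E\det(I-EE^*)^{-\nu/2},$$
with $E$ and $E^*$ independent. We show that this tends to $e^{\tau^2/4}$. Applied to all three products, that yields $\mathbb E_0(\mathcal R-\mathcal R^*)^2\to0$.

Condition on $A$ and on the eigenvalues of $A^*$. Put
$$X=\tfrac p2\operatorname{tr}(AA^*),\qquad Y_1=p\|AA^*\|_F^2,\qquad Y_2=p\operatorname{tr}(AA^*AA^*).$$
Then $|Y_2|\le Y_1$ and
$$-\tfrac\nu2\log\det(I-EE^*)=X+\tfrac p{4\nu}Y_2+O(\epsilon^2Y_1).$$
We have $\mathbb EY_1\to\tau^2$, and $\mathbb EY_2\to0$ by (4). The gradients of $Y_1$ and $Y_2$ on $SO(p)$ are $O(\epsilon^2\sqrt{pY_1})$. By (T3), $Y_1\to\tau^2$ and $Y_2\to0$ in $L^2$. Also $\sqrt{Y_1}$ is sub-Gaussian with variance proxy $O(\epsilon^4)$, so $\limsup\mathbb Ee^{xY_1}<\infty$ for every $x$.

For $X$ we use the eigenfunction form of Stein's method (Meckes, 2009). With the generators $e_ie_j'-e_je_i'$, $i<j$, the Laplacian of $X$ is $-2pX$ and $\|\nabla X\|^2=p(Y_1-Y_2)$. Integration by parts gives
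$$\mathbb E\{Xg(X)\}=\tfrac12\mathbb E\{(Y_1-Y_2)g'(X)\}.$$
Hence $X\to_dN(0,\tau^2/2)$. Taking $g(x)=x^{2k-1}$ and using Hölder's inequality gives $\mathbb EX^{2k}\le(2k)^k\mathbb EY_1^k$, so $\mathbb E\cosh(xX)\le\mathbb Ee^{2x^2Y_1}$. The determinant power is therefore uniformly integrable, and its mean tends to $e^{\tau^2/4}$, uniformly in the conditioning. ∎

**Proof of Theorem 2.** Theorem 1, applied with large gaps, shows that the lower limit is at least $\alpha$. For the upper limit take any sequence $\Sigma\in H_q$. Fixed $p$ is covered by (15), Lemma 4 and (T2). Bounded $q$ with $p\to\infty$ is covered by Theorem 3, whose proof below is independent, since $\Psi\ge0$.

It remains to treat S3 and S4 with $p\to\infty$ and $\limsup c<1$. Let $G_\tau$ be a $p\times p$ matrix of independent Brownian motions with variance $\tau/2$. Let $dY=Y\,dG$ and $Y_0=I$. Itô's isometry gives
$$\mathbb E\|Y_v-I-G_v\|_F^2=p(e^{pv/2}-1-pv/2)=o(c).$$
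Also $\mathbb E\|G_v\|^2=O(pv)=o(c)$ and $\|G_v+G_v'\|_F^2=p^2v+o_P(c)$. Hence $Y_vY_v'$, scaled to have trace $p$, is invariant and satisfies (6). By Lemma 5 it may replace $B$, with an error that is uniform in $\Sigma$. Doob's inequality gives $\sup_{\tau\le v}\|Y_\tau-I\|\to_P0$.

We must therefore study the eigenvalues $\lambda_1>\dots>\lambda_p$ of $Y_\tau'W^{1/2}\Sigma W^{1/2}Y_\tau$ at time $v$. They start from the $\ell_j$. They do not collide (Norris, Rogers and Williams, 1986), and Itô's formula gives
$$\frac{d\lambda_j}{\lambda_j}=\sqrt2\,d\beta_j+\Big(\frac p2+\sum_{l\ne j}\frac{\lambda_l}{\lambda_j-\lambda_l}\Big)d\tau,$$
with independent standard Brownian motions $\beta_j$.

For $j>q$ put $x_j=\lambda_j/\sum_{l>q}\lambda_l$, and let $\sigma=\sum x_j^2$. The statistic at time $\tau$ is $U(\tau)=r\sigma-1$, and
$$\varphi_j:=\lambda_j\partial_jU=2rx_j(x_j-\sigma).$$
These numbers sum to zero and change sign once, from positive to negative. So the term $p/2$ does not contribute to the drift of $U$. The other contributions are as follows.

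* For $l\le q$, the quantity $\lambda_l/(\lambda_j-\lambda_l)$ decreases in $\lambda_j$. These terms contribute a nonpositive amount, however small the gap.
* The terms with $l>q$ contribute $r\sum_{j\ne l}x_jx_l=r(1-\sigma)$.
* The Itô correction is $r(2\sigma-8\sum x_j^3+6\sigma^2)\le2r\sigma$, because $\sigma^2\le\sum x_j^3$.

The drift is thus at most $r+r\sigma$. Stop the process when $r\max x_j$ first exceeds a constant $K$. By Lemma 4, (T1) and $\sup\|Y_\tau-I\|\to_P0$, the probability of stopping before time $v$ is asymptotically as small as we wish when $K$ is large.

Before stopping, $1+U=r\sigma\le K$. The drift is at most $r+K$, and the quadratic variation has rate
$$2\sum\varphi_j^2\le8K^2U(1+U)/r\le8K^3U/r .$$
Given the starting point, the stopped process has mean at most $U(0)+(r+K)v$. This is $O_P(r/N)$ by Lemma 4 and (T2). Its martingale part at time $v$ therefore has conditional variance $O_P(v/N)$. As $Nv\to0$,
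$$NU(v)\le NU(0)+Nrv+o_P(1).$$
By Lemma 4, $NU(0)$ is stochastically at most $J$. Now (17) and (T2) bound the upper limit by $\alpha$. ∎

### 5.5 Proofs for Section 3: Theorem 3 and Corollary 1

**Proof of Theorem 3.** First exclude the case S3 with $m<n^{1/3}$. Then $\|E\|=o_P(\sqrt\kappa)$ by Lemma 1; in S2 put $B=I$. The relevant eigenvalues are those of $B\mathcal M$, with $\mathcal M$ as in (12) and independent of $B$. Write $B=K'K$, where
$$K=\begin{pmatrix}B_{11}^{1/2}&B_{11}^{-1/2}B_{12}\\0&B_{22.1}^{1/2}\end{pmatrix},\qquad\text{and put}\qquad\frac{K\mathcal MK'-(1+\kappa)I}{\sqrt\kappa}=\begin{pmatrix}\tilde A&\tilde Y\\\tilde Y'&\tilde C\end{pmatrix}=\tilde{\mathcal M}.$$
The lower block of $K\mathcal MK'$ is $C_B=B_{22.1}^{1/2}CB_{22.1}^{1/2}$. The matrix $A$ enters only the upper block, and $\|K-I\|=o_P(\sqrt\kappa)$. Thus, in operator norm,
$$\tilde Y=\Gamma C^{1/2}/\sqrt\kappa+o_P(1),\qquad\tilde C=\{C-(1+\kappa)I\}/\sqrt\kappa+o_P(1).$$

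The upper block of $K\mathcal MK'$ has eigenvalues $d_i\{1+o_P(\sqrt\kappa)\}+\kappa$ if $r\le N$, and $\kappa d_i\{1+o_P(1)\}+1+O_P(r^{-1/2})$ if $r>N$. In both cases the eigenvalues of $\tilde A$ are $\alpha_i=\theta_i+o_P(1+\theta_i)$.

By (T1), $\|\tilde C\|\le2+o_P(1)$. Let $\pi$ be the semicircle law on $[-2,2]$. The Marčenko–Pastur density multiplied by $x$ is a semicircle density with centre $1+\kappa$ and radius $2\sqrt\kappa$. When $\kappa\to0$, the spectral distribution of $\tilde C$ itself tends to $\pi$ (Bai and Yin, 1988). Since $\Gamma/\sqrt\kappa$ has iid $N(0,1/s)$ entries, for continuous $g$ we obtain
$$m_1\{C_B\,g(\tilde C)\}\to_P\int g\,d\pi,\qquad\tilde Yg(\tilde C)\tilde Y'\to_P\Big(\int g\,d\pi\Big)I_q.\tag{18}$$

We locate the $q$ largest eigenvalues $\mu_i$ of $\tilde{\mathcal M}$ by the usual finite-rank argument; compare Benaych-Georges and Nadakuditi (2011). For $x=y+1/y$ with $y>1$, we have $\int(x-z)^{-1}d\pi(z)=1/y$. The functions $z\mapsto y/(x-z)$, $y\ge1+\epsilon$, are bounded and equicontinuous near $[-2,2]$. Hence, uniformly in $y\ge1+\epsilon$,
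$$\tilde A-xI+\tilde Y(xI-\tilde C)^{-1}\tilde Y'=\tilde A-yI+o_P(1)/y .$$
The number of positive eigenvalues of this matrix is the number of eigenvalues of $\tilde{\mathcal M}$ above $x$. Also $\mu_i\ge2-o_P(1)$ by interlacing. With $y_i=\max(\alpha_i,1)$, it follows that $\mu_i=y_i+\{1+o_P(1)\}/y_i$. Therefore
$$\mu_i-\alpha_i=O_P(1),\qquad\mu_i^2-\alpha_i^2-2=\psi(\theta_i)+o_P(1).$$

Subtract the $\mu_i$ from $\operatorname{tr}\tilde{\mathcal M}$ and their squares from $\operatorname{tr}\tilde{\mathcal M}^2$, and use $\|\tilde Y\|_F^2\to_Pq$. In the notation of (5), with $C_B$ in place of $C$, this gives
$$\Delta_1=O_P(\sqrt\kappa),\qquad\Delta_2-2(1+\kappa)\Delta_1=-\kappa\{\Psi+o_P(1)\}.$$
By (18) with $g(z)=z$, $a=1+\kappa+o_P(\sqrt\kappa)$. So
$$t\{U(\Lambda)-U(C_B)\}=-\Psi+o_P(1).$$
With (13) and (T2), this proves the theorem in S2.

In S3 and S4, the eigenvalues of $B_{22.1}$ interlace those of $B$ with lag $q$. Hence $rU(B_{22.1})=\operatorname{tr}E^2+O_P(\|E\|^2)$, and Lemma 3 gives
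$$NU_q=J+\frac Nr\operatorname{tr}E^2-\Psi+o_P(1).$$
Here $J$ and $E$ are independent, and $Np^2v/r-Nrv=O(nv)=o(\omega)$. Lemma 1 and (T2) give the result.

Finally consider S3 with $m<n^{1/3}$, so that $\omega\ge n^{1/6}$. Take $V=W^{1/2}BW^{1/2}/n$, for which $\|V\|=O_P(\log n)$. Since $\Sigma\ge I$ and the lower block of $\Sigma^{1/2}V\Sigma^{1/2}$ is $V_{22}$,
$$\lambda_{q+j}(V)\le\lambda_{q+j}(\Sigma^{1/2}V\Sigma^{1/2})\le\lambda_j(V).$$
Together with Lemma 3 this gives
$$NU_q=nU(V)+O_P(\log^2n)=p+\frac np\operatorname{tr}E^2+O_P(\log^2n).$$
The remainder and $\Psi\le2q$ are $o_P(\omega)$, so Lemma 1(ii) completes the proof. ∎

**Proof of Corollary 1.** Let $Z_n$ be the ratio in Theorem 3. Then
$$\frac{Q_q-f}{\sqrt{2f}}=\{1+o(1)\}\frac{2\omega Z_n-\Psi-Nv}{2(1+Nv)}+o(1).$$
The sequences $Nv$ and $\Psi$ are bounded. If $\omega\to\infty$ along a subsequence, the left side is not tight. If $\omega$ is bounded, then $Nv\to0$. So the limit is $N(0,1)$ exactly when $\omega\to1$ and $\Psi\to0$. These are the stated conditions. ∎
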